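# Plane-Symmetric Inhomogeneous Cosmological Models of a Magnetized Perfect Fluid with Constant Permeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plane-symmetric inhomogeneous universes containing a perfect fluid and a magnetic field $F_{12}$, with the magnetic permeability held constant. All non-static, spatially inhomogeneous separable solutions are shown to lie in four families. For every equation of state $p=k\rho$, $0<k<1$, we obtain globally hyperbolic, future geodesically complete models in which the magnetic share of the pressure is an arbitrary function of position. For $k\le 1/3$ these exhaust the inhomogeneous separable solutions. We also construct Petrov type II models with constant permeability and positive pressure, a non-separable type II family with an arbitrary function, and singularity-free magnetized cylindrical universes with $0<p<\rho$.

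Key words: cosmology, magnetohydrodynamics, inhomogeneous solutions.

PACS: 98.80.Jk, 04.20.Jb, 04.40.Nr

## 1. Introduction

Exact inhomogeneous solutions describe departures from the Friedmann models that are too large for perturbation theory. A tractable class has two commuting spacelike Killing vectors. In this class Senovilla [1] found a radiation universe without a big bang, whose geodesic completeness was proved in [2]. Ruiz and Senovilla [3] then analysed separable metrics with a perfect fluid source. Hewitt, Wainwright and collaborators [4] studied self-similar models, and Fernández-Jambrina and González-Romero [5] obtained a large family of non-singular stiff fluids. These works contain no magnetic field.

Magnetic fields are observed in galaxies and clusters and may be primordial [6]. Plane-symmetric magnetized fluids were considered by Bali and Tyagi [7]. Pradhan, Singh and Yadav [8] imposed a Petrov type II condition and a special separable form on the metric, and presented a model with finitely many parameters. Related models appear in [9], and similarity solutions were obtained by Yadav, Ali, Ray and Mallick [10]. In [8, 10] the permeability $\bar\mu(x,t)$ is left undetermined, so one Einstein equation merely defines it, and no equation of state is imposed. For electromagnetic fields without a fluid, singularity-free solutions [11] and non-aligned type II solutions [12] are known. Algebraically special fluids with shear-free rays were studied by Wainwright [13].

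Here we treat the problem of [8] with $\bar\mu$ constant, which is ideal magnetohydrodynamics.

- Theorem 1 classifies the separable solutions without any assumption on the Petrov type. It is a magnetic counterpart of [3].
- Theorem 2 gives an infinite-dimensional family with $p=k\rho$ for each $0<k<1$, and shows that it is the general inhomogeneous separable solution when $k\le1/3$.
- Theorem 3 gives type II models with constant permeability.
- Theorems 4 and 5 establish geodesic completeness.

Section 2 sets out the equations and Section 3 solves them. Section 4 treats physical and global properties, and Section 5 concludes.

## 2. The metric and field equations

The line element is

$$ds^2=A^2(dx^2-dt^2)+B^2dy^2+C^2dz^2, \tag{1}$$

with $A,B,C$ smooth positive functions of $x$ and $t$. As in [8], "plane-symmetric" refers to invariance under translations of $y$ and $z$. We write

$$\sigma=\ln A,\qquad R=BC,\qquad e^{2V}=B/C .$$

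The fluid has velocity $U=A^{-1}\partial_t$, and the only electromagnetic component is $F_{12}=F$. The homogeneous Maxwell equations give $F=F(x)$. The inhomogeneous ones define a conserved current along $\partial_y$. In the orthonormal frame the energy-momentum tensor [14] is

$$T_{ij}=\mathrm{diag}(\rho+m,\;p+m,\;p+m,\;p-m),\qquad m=\frac{F^2}{2\bar\mu A^2B^2}. \tag{2}$$

We set $8\pi G$ and the speed of light to one. A cosmological constant only shifts $\rho$ and $p$ by opposite constants and is omitted. Einstein's equations are

$$(p+m)A^2=-\frac{B_{tt}}B-\frac{C_{tt}}C+\frac{\sigma_tR_t+\sigma_xR_x+B_xC_x-B_tC_t}{R}, \tag{3}$$

$$(p+m)A^2=\sigma_{xx}-\sigma_{tt}+\frac{C_{xx}-C_{tt}}C, \tag{4}$$

$$(p-m)A^2=\sigma_{xx}-\sigma_{tt}+\frac{B_{xx}-B_{tt}}B, \tag{5}$$

$$(\rho+m)A^2=-\frac{B_{xx}}B-\frac{C_{xx}}C+\frac{\sigma_tR_t+\sigma_xR_x-B_xC_x+B_tC_t}{R}, \tag{6}$$

$$\frac{B_{tx}}B+\frac{C_{tx}}C=\frac{\sigma_xR_t+\sigma_tR_x}{R}. \tag{7}$$

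Subtracting (3) from (6) gives

$$(\rho-p)A^2=(R_{tt}-R_{xx})/R. \tag{8}$$

The contracted Bianchi identities give

$$\rho_t+(\rho+p)(\ln AR)_t=m\,\bar\mu_t/\bar\mu, \tag{9}$$

$$(p+m)_x+(\rho+p+2m)\sigma_x+2mC_x/C=0. \tag{10}$$

By (9), a time-dependent permeability acts as an energy source for the fluid. We take $\bar\mu$ constant unless stated otherwise.

Put $u=(t-x)/2$ and $v=(t+x)/2$, so that $\partial_u=\partial_t-\partial_x$ and $\partial_v=\partial_t+\partial_x$. In the null frame adapted to (1), $\Psi_1=\Psi_3=0$. The Weyl scalars $\Psi_0,\Psi_4,\Psi_2$ are non-zero multiples of

$$\psi_v=V_{vv}+V_v\Big(\ln\frac R{A^2}\Big)_v,\qquad \psi_u=V_{uu}+V_u\Big(\ln\frac R{A^2}\Big)_u,\qquad \psi_2=\big(\sigma-\tfrac12\ln R\big)_{uv}-2V_uV_v. \tag{11}$$

The type is II precisely when $\psi_2\ne0$ and exactly one of $\psi_u,\psi_v$ vanishes. The condition adopted in [8] is $\psi_v=0$.

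The final metric of [8] (Eq. (45) of the arXiv version) does not satisfy that condition. In the notation of [8], it has $V=MT+\text{const}$, and $R/A^2$ is $e^{LT}$ times an even function of $X$. Hence $\psi_u=\psi_v=LM$ at $X=0$, whereas a non-zero magnetic field there requires $LM\neq0$.

## 3. Solution of the field equations

### 3.1 The separable solutions

On a coordinate rectangle let

$$A=A_0(t)A_1(x),\qquad B=B_0(t)B_1(x),\qquad C=C_0(t)C_1(x).$$

Let $a,b,c$ be the logarithmic $t$-derivatives of $A,B,C$, and $\alpha,\beta,\gamma$ their logarithmic $x$-derivatives. Put $\mathcal M=mA^2$. We assume $F\not\equiv0$, $\rho+m>0$, and that the metric is non-static, meaning that $a,b,c$ do not all vanish identically.

Equation (7) becomes

$$a(\beta+\gamma)+b(\alpha-\beta)+c(\alpha-\gamma)=0. \tag{12}$$

The difference of (3) and (4) separates with a constant $\kappa_1$:

$$(a-b)\dot{}+(a-b)(b+c)=\kappa_1=(\alpha+\gamma)'+\gamma^2-\alpha(\beta+\gamma)-\beta\gamma. \tag{13}$$

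The difference of (4) and (5) is

$$2\mathcal M=(b-c)\dot{}+(b-c)(b+c)+\frac{C_1''}{C_1}-\frac{B_1''}{B_1}. \tag{14}$$

Equations (3) and (6) then determine $p$ and $\rho$.

By (2), $2\mathcal M=\phi(x)B_0^{-2}$ with $\phi=F^2/(\bar\mu B_1^2)$. The mixed derivative of (14) gives $\phi'\,(B_0^{-2})\dot{}=0$. There are therefore two alternatives. Either $b\equiv0$, and then $\ddot C_0=\varepsilon C_0$ with $\varepsilon$ constant. Or $b\not\equiv0$, $\phi$ is a positive constant, and

$$\frac{C_1''}{C_1}-\frac{B_1''}{B_1}=\kappa_2,\qquad (b-c)\dot{}+(b-c)(b+c)+\kappa_2=\phi B_0^{-2}. \tag{15}$$

Let $\mathcal T$ and $\mathcal X$ be the subspaces of $\mathbb R^3$ spanned by the values of $(a,b,c)$ and of $(\alpha,\beta,\gamma)$. The bilinear form in (12) is non-degenerate, so $\dim\mathcal T+\dim\mathcal X\le3$.

Suppose $b\not\equiv0$ and $\alpha\equiv\gamma\equiv0$. Then $B_1''/B_1$ is constant by (15), and (12) gives $\beta\equiv0$ or $a\equiv b$. The metric is then spatially homogeneous. This covers $\dim\mathcal T=3$, and four cases remain.

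**Family I: $b\equiv0$, $\dim\mathcal T=1$.** If $c\equiv0$, then (12) gives $\beta=-\gamma$, and (6) gives $(\rho+m)A^2=-\gamma^2$, which is excluded. So $a=nc$ with $n$ constant, and $\kappa_1=n\varepsilon$. With $s=\beta+\gamma$, equation (12) gives

$$\alpha=(1-n)s-\beta,\qquad\gamma=s-\beta. \tag{16}$$

The only remaining equation is the spatial part of (13):

$$(2-n)s'-2\beta'+ns^2-2\beta s+2\beta^2=n\varepsilon. \tag{17}$$

This is one equation for two functions. For $n\ne0$ it is solved algebraically in terms of a free function $Y=\alpha+\gamma$:

$$n^2s=(1-n)Y\pm\sqrt{2n^2(n\varepsilon-Y')-(2n-1)Y^2},\qquad 2\beta=(2-n)s-Y. \tag{18}$$

Define

$$r=\varepsilon-s'-s^2,\qquad \Pi=(n-1)(\varepsilon-s^2)-\beta^2 .$$

Equation (14) reads $\mathcal M=-\tfrac12r-\beta'-\beta s$, and (17) is then equivalent to

$$\mathcal M+\tfrac12(n-1)r=\Pi. \tag{19}$$

From (3), $(p+m)A^2=n(c^2-\varepsilon)+\Pi$. Together with (8) this gives

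$$pA^2=n(c^2-\varepsilon)+\tfrac12(n-1)r,\qquad \rho A^2=n(c^2-\varepsilon)+\tfrac12(n+1)r. \tag{20}$$

**Family II: $b\equiv0$, $\dim\mathcal T=2$.** Equation (12) forces $\alpha=\gamma=-\beta$. The remaining equations are linear:

$$A_1=C_1=\frac1{B_1},\quad 2C_1''=\kappa_1C_1,\quad \ddot C_0=\varepsilon C_0,\quad (aC_0)\dot{}=\kappa_1C_0. \tag{21}$$

Here $2\mathcal M=2\gamma'-\varepsilon$ and $(\rho-p)A^2=\varepsilon$.

**Family III: $b\not\equiv0$, $\dim\mathcal T=1$.** Write $a=ib$, $c=jb$ and $T=B_0$. By (15), $(1-j)[\dot b+(1+j)b^2]$ is not constant. By (13), $(i-1)[\dot b+(1+j)b^2]$ is constant. Hence $j\neq1$, $i=1$ and $\kappa_1=0$. Equation (12) becomes

$$(1+j)\alpha=(j-1)\gamma .$$

The family is defined by this relation together with (13) and (15).

For $j\notin\{-1,0,\frac13\}$ it reduces to quadratures. Put $C_1=N^j$. The spatial part of (13) becomes $N''=\beta N'$, so

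$$A=TN^{j(j-1)/(1+j)},\qquad B\propto TN',\qquad C=T^jN^j. \tag{22}$$

Regard $Z=N'^2$ as a function of $N$, and put $\kappa_2=(j^2-1)\varepsilon$ and $\phi=j(1-j)f_1$. Then (15) reads

$$Z_{NN}-\frac jNZ_N-\frac{2j(j-1)}{N^2}Z=2(1-j^2)\varepsilon,\qquad \dot b+(1+j)b^2=(1+j)\varepsilon+\frac{jf_1}{T^2}. \tag{23}$$

These equations integrate to

$$N'^2=\varepsilon N^2+e_1N^{2j}+e_2N^{1-j},\qquad \dot T^2=\varepsilon T^2+f_1+f_2T^{-2j}, \tag{24}$$

with constants $e_1,e_2,f_2$. Substitution in (3) and (8) gives $\mathcal M=j(1-j)f_1/(2T^2)$ and

$$\begin{aligned}pA^2&=\frac{j^2(3j-1)}{1+j}e_1N^{2j-2}+\frac{(2-j)(1+j)f_1}{2T^2}+\frac{(1+2j)f_2}{T^{2+2j}},\\ (\rho-p)A^2&=-2j(3j-1)e_1N^{2j-2}+\frac{j(1+j)f_1}{T^2}.\end{aligned} \tag{25}$$

**Family IV: $b\not\equiv0$, $\dim\mathcal T=2$.** Now $(\alpha,\beta,\gamma)$ has a fixed direction.

If $\alpha\equiv0$, then (12) reads $(\beta+\gamma)(a-b)+\gamma(b-c)=0$. Applying $\partial_t+b+c$ and using (13) and (15) gives

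$$(\beta+\gamma)\kappa_1+\gamma(\phi B_0^{-2}-\kappa_2)=0 .$$

Thus $\gamma\equiv0$, which is the homogeneous case.

Otherwise $\beta=\beta_0\alpha$ and $\gamma=\gamma_0\alpha$ with constant $\beta_0,\gamma_0$, and

$$\begin{gathered}(1+\gamma_0)\alpha'+(\gamma_0^2-\beta_0-\gamma_0-\beta_0\gamma_0)\alpha^2=\kappa_1,\qquad (\gamma_0-\beta_0)[\alpha'+(\beta_0+\gamma_0)\alpha^2]=\kappa_2,\\ 2b=(1-\gamma_0)(b-c)-(\beta_0+\gamma_0)(a-b).\end{gathered} \tag{26}$$

The first two equations cannot both be trivial, so $\alpha$ is constant or solves a Riccati equation with constant coefficients. The last turns the time parts of (13) and (15) into an autonomous first-order system for $a-b$, $b-c$ and $B_0$.

We have proved the following.

**Theorem 1.** *A non-static separable solution of (2)–(7) with constant $\bar\mu$, $F\not\equiv0$ and $\rho+m>0$ is spatially homogeneous or belongs to one of Families I–IV. Conversely, every member of these families solves (2)–(7) with constant $\bar\mu$ wherever $\mathcal M>0$.*

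### 3.2 Models with $p=k\rho$ and an arbitrary magnetic profile

Fix $0<k<1$ and put $n=(1+k)/(1-k)>1$. In Family I take $\varepsilon=1$ and $C_0=e^t$. Then (20) gives $p=k\rho$ identically, and (19) says that $(p+m)A^2=\Pi$, where

$$\Pi=(n-1)(1-s^2)-\beta^2 .$$

We may divide this total pressure between fluid and field at will. Let $\vartheta:\mathbb R\to\mathbb R$ be any smooth function, and set

$$p=k\rho=\frac{\Pi\cos^2\vartheta}{A^2},\qquad m=\frac{\Pi\sin^2\vartheta}{A^2},\qquad F=B\sqrt{2\bar\mu\Pi}\,\sin\vartheta. \tag{27}$$

With the expressions for $r$ and $\mathcal M$ above, the field equations are equivalent to

$$s'=1-s^2-\frac{2\Pi\cos^2\vartheta}{n-1},\qquad \beta'=-\beta s-\Pi\Big(\sin^2\vartheta+\frac{\cos^2\vartheta}{n-1}\Big). \tag{28}$$

The metric is

$$ds^2=e^{2nt-2\int[(n-1)s+\beta]dx}(dx^2-dt^2)+e^{2\int\beta\,dx}dy^2+e^{2t+2\int(s-\beta)dx}dz^2. \tag{29}$$

**Theorem 2.** *Let $0<k<1$.*

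*(i) For every smooth $\vartheta$ and every initial value of $(s,\beta)$ with $\Pi>0$, equations (27)–(29) define a smooth solution on all of $\mathbb R^4$, with constant permeability and $p=k\rho$.*

*(ii) Every non-static separable solution with constant permeability, $F\not\equiv0$ and $p=k\rho>0$ is locally one of these, or is spatially homogeneous, or has $k>1/3$ and constant $m/\rho$.*

*Proof.* (i) From (28),

$$\Pi'=\Pi\Big[(2-4\sin^2\vartheta)s+2\beta\Big(\sin^2\vartheta+\frac{\cos^2\vartheta}{n-1}\Big)\Big].$$

So $\Pi$ stays positive, and $(s,\beta)$ stays inside the ellipse $(n-1)s^2+\beta^2<n-1$. The solution of (28) is therefore bounded and exists for all $x$. Since $B$ is independent of $t$, the function $F$ in (27) depends only on $x$, as required.

(ii) Put $D=\rho A^2>0$. Equations (9) and (10) become

$$D_t/D=2a-(1+k)(a+b+c),\qquad kD_x+\mathcal M_x+(1-k)D\alpha+2\mathcal M\gamma=0. \tag{30}$$

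*Family I.* Here $c^2-\varepsilon=K/C_0^2$ with $K$ constant, and $C_0$ is not constant. So (20) and $p=k\rho$ force $nK=0$. The value $n=0$ gives $p=-\rho$, so $K=0$ and $n=(1+k)/(1-k)$. After rescaling $t$ and $x$ by a common factor and possibly reversing $t$, we have $C_0=e^t$. Finally $\Pi=pA^2+\mathcal M>\mathcal M$, so (27) defines a smooth $\vartheta$.

*Family II.* Here $D$ is constant. Then (30) gives $(1-k)a=(1+k)c$, contradicting $\dim\mathcal T=2$.

*Families III and IV.* Here $\mathcal M$ is a non-constant function of $t$ alone. If $\gamma\equiv0$, then (8) and (15) give $D_x=0$, and (30) gives $\alpha\equiv0$. This is the homogeneous case.

Suppose then that $\gamma(x_0)\neq0$. The first equation of (30) gives $D=D_0(t)D_1(x)$. The second, evaluated at $x_0$, shows that $D_0\propto\mathcal M$, so $D_0$ is not constant. Equations (6) and (14) give $D_{tx}=0$, hence $D_1$ is constant. Thus $m/\rho$ is constant, and (30) yields

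$$a+b=nc,\qquad \alpha=-\lambda\gamma,\qquad \lambda=\frac{2m}{(1-k)\rho}>0 .$$

In Family III we get $j=2/n$, so $\lambda=(1-j)/(1+j)=(n-2)/(n+2)$. In Family IV, $\mathcal T$ is the plane $a+b=nc$. Then (12) gives $\alpha-\beta=\beta+\gamma$ and $\alpha-\gamma=-n(\beta+\gamma)$, and again $\lambda=(n-2)/(n+2)$. In both cases $n>2$, that is, $k>1/3$. ∎

For $\vartheta\equiv0$ these are unmagnetized self-similar models of the kind studied in [4]. The magnetic field supplies the free function.

An elementary member exists for every $k$. Put $\omega=\sqrt{2n-1}$, and take $s=\omega^{-1}\tanh\omega x$ and $\beta=(1-n)s$. This solves (17) and gives

$$ds^2=e^{2nt}(dx^2-dt^2)+\cosh^{-\frac{4k}{1+3k}}(\omega x)\,dy^2+e^{2t}\cosh^{\frac{2+2k}{1+3k}}(\omega x)\,dz^2, \tag{31}$$

$$\rho=\frac{n^2-1}{2n-1}e^{-2nt}\tanh^2\omega x,\qquad p=k\rho,\qquad m=(n-1)e^{-2nt}\,\mathrm{sech}^2\omega x .$$

It describes a sheet of magnetic flux in a geodesically expanding fluid, with $\rho$ and $m$ bounded on every slice. For radiation, $\rho=e^{-4t}\tanh^2(\sqrt3x)$ and $m=e^{-4t}\,\mathrm{sech}^2(\sqrt3x)$.

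### 3.3 Models of Petrov type II

**(a) Linear equation of state.** For the metric (29), put $P=pA^2$. Equations (11) and (28) give

$$\psi_v=P+3\beta^2+(2n-3)\beta s-2n\beta,\qquad \psi_u=\psi_v+4n\beta,\qquad \psi_2=3\beta(\beta-s)-P/k .$$

In (28) replace $\Pi\cos^2\vartheta$ by

$$P=\beta\,[2n-(2n-3)s-3\beta], \tag{32}$$

and $\Pi\sin^2\vartheta$ by $\Pi-P$. The resulting autonomous system has $\psi_v\equiv0$. Start it at $s=0$ with $\beta>0$ small. Then $0<P<\Pi$, $\psi_u>0$ and $\psi_2<0$, and these inequalities persist on an interval of $x$.

**(b) A closed-form model.** For $0<\nu<1$, $t>0$ and $x\in\mathbb R$, take

$$A=e^{-\nu(t-x)/2}(e^{2t}-1)^{1/(2-\nu)},\qquad B=e^{-x}(e^{2t}-1)^{1/2},\qquad C=e^{-\nu(t-x)}B. \tag{33}$$

With $\chi=(e^{2t}-1)^{-1}$ we have $\dot\chi=-2\chi(1+\chi)$, and

$$b=1+\chi,\quad c=b-\nu,\quad a=\frac{2b}{2-\nu}-\frac\nu2,\quad (\alpha,\beta,\gamma)=\Big(\frac\nu2,\,-1,\,\nu-1\Big).$$

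Equation (12) holds, and both sides of (13) equal $\nu^2/2$. Equation (14) gives $\mathcal M=\nu\chi=\nu e^{-2x}/B^2$. Thus $F=\sqrt{2\bar\mu\nu}\,e^{-x}$ with $\bar\mu$ constant. From (4) and (8),

$$pA^2=\frac{6-\nu}{2-\nu}\chi^2+\Big(\nu+\frac4{2-\nu}\Big)\chi,\qquad (\rho-p)A^2=4(1-\nu)\chi. \tag{34}$$

Since $V=\nu u$, equation (11) gives

$$\psi_v=0,\qquad \psi_u=2\nu\Big(1-\frac{\nu b}{2-\nu}\Big),\qquad \psi_2=\frac{\nu\dot b}{2-\nu}\ne0 .$$

The type is II, except on the single slice $b=(2-\nu)/\nu$, where it is D.

**(c) A non-separable family.** For this construction we first allow $\bar\mu$ to vary. When $V=V(u)$, equations (3)–(7) are equivalent to

$$(\rho-p)A^2=\frac{R_{uv}}R,\qquad mA^2=\frac{R_vV'}{2R},\qquad pA^2=-\sigma_{uv}-\frac{R_{uv}}{2R}+\frac{R_uR_v}{4R^2}, \tag{35}$$

$$(\rho+p+2m)A^2=-\frac{R_{vv}}R+\frac{R_v^2}{2R^2}+\frac{2\sigma_vR_v}R=-\frac{R_{uu}}R+\frac{R_u^2}{2R^2}+\frac{2\sigma_uR_u}R-2V'^2. \tag{36}$$

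Here a prime means $d/du$. Choose a constant $q>0$ and any smooth $V(u)$ with $0<V'<q$. Define

$$L=2(q-V'),\qquad g=\frac{L'+L^2+2V'^2+q}{L},\qquad S=e^{v+2qu-2V},$$

and let $h(u)\not\equiv0$ solve the linear equation $h''-gh'+2V'^2h=0$. Where $S+h>0$, set

$$R=S+h,\qquad A^2=R^{-1/2}\exp\Big[(1+q)v+\int g\,du\Big]. \tag{37}$$

The middle expression in (36) equals $[(1+q)R_v-R_{vv}]/R=qS/R$. The last equals $[gR_u-R_{uu}-2V'^2R]/R$, which is also $qS/R$ by the choice of $g$ and $h$. Equations (35) give

$$\rho=-3p=\frac{3LS}{4RA^2}>0,\qquad m=\frac{V'S}{2RA^2}>0 .$$

Hence $(\rho+p+2m)A^2=(L/2+V')S/R=qS/R$, and all the equations hold. By (2) we may take

$$F=e^{x/2},\qquad 1/\bar\mu=V'e^{(1+2q)u}. \tag{38}$$

The permeability is constant, for example, when $V'=qe^{-(1+2q)u}$ and $u>0$. In that case $V_{tx}\neq0$, so the metric is not separable.

For the Weyl tensor, $\psi_v=0$ and

$$\psi_2=-\frac{3S(Lh-h')}{4R^2},\qquad \partial_v\psi_u=-2V'\psi_2 .$$

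If $h'=Lh$ on an interval, the equation for $h$ reduces there to $qh=0$, which is impossible. So $\psi_2\psi_u\ne0$ on an open dense set.

These three constructions prove the following.

**Theorem 3.** *(a) For every $0<k<1$ there are type II solutions on a slab $|x|<x_0$, $t\in\mathbb R$, with constant permeability, $m>0$ and $p=k\rho>0$.*

*(b) The metric (33) has constant permeability, $m>0$ and $0<p<\rho$ for all $x$ and all $t>0$. It is of type II away from one slice.*

*(c) The metrics (37) are solutions with $\rho=-3p>0$, are of type II on an open dense set, and contain an arbitrary function $V(u)$. They include non-separable solutions with constant permeability.*

## 4. Some physical and geometric features

The flow is irrotational in all these models. For (29), the expansion $\theta$, acceleration and shear scalar $\Sigma$ are given by

$$\theta=\frac{n+1}A,\qquad \dot U_i=(\alpha,0,0,0),\qquad \frac{\Sigma^2}{\theta^2}=\frac{1+3k^2}{12},$$

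with components ordered as $(x,y,z,t)$. Each fluid element emerges from a big bang at $t=-\infty$, a finite proper time in its past, where $\rho+m$ diverges.

The free function in Theorem 2 is not a coordinate effect. Where $\rho>0$, the Einstein tensor determines the flow and the scalar $f=m/(p+m)=\sin^2\vartheta$. It therefore also determines $|\nabla f|/\theta=|f'|/(n+1)$. Profiles with different relations between $f$ and $|f'|$ give non-isometric models. If $f$ is not constant, then $f$ and $\rho+m$ are functionally independent, so the model has no hypersurface-transitive isometry group.

By (2), the dominant and strong energy conditions hold whenever $\rho\ge0$, $m\ge0$ and $-\rho/3\le p\le\rho$. This covers all the models of Theorems 2 and 3, and those of Theorem 5 below.

To study geodesics, write the tangent of a future-directed causal geodesic as $E(U+w)$, where $w$ is orthogonal to $U$ and $|w|\le1$. Let $\tau$ be the affine parameter. Then $dx/dt=w_1$, and the geodesic equation gives

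$$\frac{d\ln E}{dt}=-(\alpha w_1+aw_1^2+bw_2^2+cw_3^2),\qquad \frac{d\ln A}{dt}=a+\alpha w_1,\qquad \frac{d\tau}{dt}=\frac AE. \tag{39}$$

Suppose the metric is smooth for all $x\in\mathbb R$. On a compact interval of $t$, the coordinate $x$ stays bounded along any causal curve. Hence $y$ and $z$ stay bounded, and so does $E$ along a geodesic. The slices of constant $t$ are therefore Cauchy surfaces. A causal geodesic is future complete exactly when $\int^\infty(A/E)\,dt$ diverges.

**Theorem 4.** *The space-times (29), for every $\vartheta$, and (33) are globally hyperbolic and future causally geodesically complete.*

*Proof.* By (39),

$$\frac d{dt}\ln\frac AE=a(1+w_1^2)+2\alpha w_1+bw_2^2+cw_3^2 .$$

The right side is non-negative if $a\ge|\alpha|$ and $b,c\ge0$, and the integral then diverges.

For (29), $(a,b,c)=(n,0,1)$. The Cauchy–Schwarz inequality and $\Pi>0$ give

$$\alpha^2=[(n-1)s+\beta]^2\le n[(n-1)s^2+\beta^2]<n(n-1)<a^2 .$$

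For (33), $b>1$, $c>0$ and $a>1-\nu/2>\nu/2=\alpha$. ∎

Family III contains models with no singularity at all, if $y$ is taken to be an angle. Choose

$$\tfrac12<l<1,\qquad 0<\eta\le\frac{2(2l-1)}{l(3-l)}.$$

This bound implies $\eta<1$. In (24) put $j=-l$, $\varepsilon=1$, $e_1=-1$, $e_2=0$, $f_1=-\eta$ and $f_2=\eta-1$. Then $N^{1+l}=\cosh\xi$ with $\xi=(1+l)x$, and

$$ds^2=T^2\cosh^{\frac{2l}{1-l}}\!\xi\,(dx^2-dt^2)+\cosh^{-\frac{2l}{1+l}}\!\xi\,\Big[\frac{T^2\sinh^2\xi}{(1+l)^2}dy^2+T^{-2l}dz^2\Big]. \tag{40}$$

Here $x\ge0$, the coordinate $y$ has period $2\pi$, and

$$\ddot T=T-l(1-\eta)T^{2l-1},\qquad T(0)=1,\qquad \dot T(0)=0 .$$

**Theorem 5.** *The metric (40) is a smooth solution on $\mathbb R^4$ with constant permeability, $m>0$ and $0<p<\rho$. The quantities $\rho$, $p$ and $m$ are bounded. The space-time is globally hyperbolic and causally geodesically complete in both time directions.*

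*Proof.* For $T\ge1$ we have $0<\ddot T\le T$. So $T$ is even, defined for all $t$, at least $1$, and increasing for $t>0$. It satisfies (23) and (24).

The functions $A$ and $C$ are even in $x$, while $B$ is odd with $B_x=A$ at $x=0$. Also $F\propto B_1$. Thus the metric and the field are smooth on the axis. From (25),

$$mA^2=\frac{l(1+l)\eta}{2T^2},\qquad (\rho-p)A^2=\frac{2l(1+3l)}{\cosh^2\xi}+\frac{l(1-l)\eta}{T^2},$$

$$pA^2=\frac{l^2(1+3l)}{(1-l)\cosh^2\xi}+\frac{(2l-1)(1-\eta)T^{2l}-\frac12(2+l)(1-l)\eta}{T^2}.$$

The last numerator is non-negative because $T\ge1$ and by the bound on $\eta$. All three quantities are therefore positive. They are bounded, and so are $\rho$, $p$ and $m$, since $A\ge T\ge1$.

The argument for Cauchy surfaces applies as before, now with $y$ periodic. For $t\ge0$ we have $a=b\ge0$ and $c=-lb$, so (39) gives

$$\frac d{dt}\ln(AE)=b\,(1-w_1^2-w_2^2+lw_3^2)\le(1+l)\frac{\dot T}T .$$

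The combination $w_1^2+w_2^2$ is regular on the axis. Hence $AE\le K_0T^{1+l}$ for a constant $K_0$, and

$$\frac{d\tau}{dt}=\frac{A^2}{AE}\ge\frac{T^{1-l}}{K_0}\ge\frac1{K_0}.$$

This proves future completeness. Past completeness follows from the symmetry $t\to-t$. ∎

At $\eta=0$ the metric (40) reduces to singularity-free solutions of Ruiz and Senovilla [3]. At $\eta=0$ and $l=1/2$ it is Senovilla's solution [1]. Theorem 5 shows that for $l>1/2$ they can carry a frozen-in axial magnetic field while keeping positive pressure and completeness.

## 5. Conclusion

Plane-symmetric magnetized cosmologies do not need an adjustable permeability. With $\bar\mu$ constant, the non-static inhomogeneous separable solutions lie in four families. For every $p=k\rho$ with $0<k<1$ they include future complete universes with an arbitrary magnetic profile, and for $k\le1/3$ there are no others with positive density. The type II models sought in [8] exist with constant permeability and positive pressure, and there are singularity-free cylindrical models as well.

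The classification covers separable metrics only, and Family IV is reduced to ordinary differential equations without being integrated in general. The models of Theorem 3(a) are established only on a slab, and those of Theorem 3(c) have negative fluid pressure. A classification of the non-separable type II solutions remains open.

## References

[1] J. M. M. Senovilla, Phys. Rev. Lett. **64**, 2219 (1990).

[2] F. J. Chinea, L. Fernández-Jambrina and J. M. M. Senovilla, Phys. Rev. D **45**, 481 (1992).

[3] E. Ruiz and J. M. M. Senovilla, Phys. Rev. D **45**, 1995 (1992).

[4] C. G. Hewitt, J. Wainwright and S. W. Goode, Class. Quantum Grav. **5**, 1313 (1988); C. G. Hewitt, J. Wainwright and M. Glaum, Class. Quantum Grav. **8**, 1505 (1991).

[5] L. Fernández-Jambrina and L. M. González-Romero, Phys. Rev. D **66**, 024027 (2002).

[6] J. D. Barrow, R. Maartens and C. G. Tsagas, Phys. Rep. **449**, 131 (2007).

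[7] R. Bali and A. Tyagi, Astrophys. Space Sci. **173**, 233 (1990).

[8] A. Pradhan, P. K. Singh and A. K. Yadav, arXiv:0705.4411; Commun. Theor. Phys. **54**, 191 (2010).

[9] A. Pradhan, A. K. Yadav and J. P. Singh, Fizika B **16**, 175 (2007).

[10] A. K. Yadav, A. T. Ali, S. Ray and A. Mallick, arXiv:1611.08501.

[11] S. S. Yazadjiev and V. A. Rizov, arXiv:gr-qc/0207125.

[12] M. Geiller, H. Ovcharenko and A. Vincenti, arXiv:2612.13985.

[13] J. Wainwright, Int. J. Theor. Phys. **10**, 39 (1974).

[14] A. Lichnerowicz, *Relativistic Hydrodynamics and Magnetohydrodynamics*, Benjamin, New York (1967).
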